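# Skein theory and fusion rules of classical type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazhdan and Wenzl showed that a fusion category with the fusion rules of quantum $\mathfrak{sl}_N$ at a root of unity is a quantum group category, up to twisting the associator by a $3$-cocycle. We prove the same for $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_N$, spinors included, in every rank and at every root of unity, leaving aside only $\mathfrak{so}_N$ at level $2$. No braiding, pivotal structure or unitary structure is assumed. The main tool is a recognition theorem which builds a Kauffman crossing out of the fusion rules.

## 1. Introduction

We use skein theory to show that the fusion categories attached to the classical quantum groups are determined by their fusion rules. Snyder and Spencer [SS] showed that skein theoretic recognition theorems control infinitesimal deformations, and suggested that their method should extend to types $A$, $B$, $C$ and $D$. A fusion category has no deformations, by Ocneanu rigidity, so for the semisimplified categories the question is a global one: which categories have the same fusion rules? A deformation inherits the hypotheses of a recognition theorem because they are open conditions. Here we must extract those hypotheses from the fusion rules.

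Write $\mathcal Q(\mathfrak g,v)$ for the semisimplified category of tilting modules of $U_v(\mathfrak g)$ at a root of unity $v$. Two operations preserve its fusion rules. We can replace $v$ by a Galois conjugate. We can also twist the associator by a $3$-cocycle $\omega$ on $P/Q$, the weight lattice modulo the root lattice. In type $A$ there is nothing else.

**Theorem 1** ([KW]). *Every fusion category with the fusion rules of $\mathcal Q(\mathfrak{sl}_N,v)$ is a twist of some $\mathcal Q(\mathfrak{sl}_N,v')$.*

Our main result extends this to the other classical types.

**Theorem 2.** *Let $\mathfrak g$ be $\mathfrak{sp}_{2n}$ with $n\ge2$ or $\mathfrak{so}_N$ with $N\ge7$, and let $v$ be any root of unity whose Weyl alcove is nonempty. Exclude $\mathfrak{so}_N$ at level $2$. Then every fusion category over $\mathbb C$ with the fusion rules of $\mathcal Q(\mathfrak g,v)$ is monoidally equivalent to $\mathcal Q(\mathfrak g,v')^\omega$, for a Galois conjugate $v'$ of $v$ and a class $\omega\in H^3(P/Q,\mathbb C^\times)$.*

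This includes both the integer levels and the non-unitary families in types $B$ and $C$. Since the standard categories at integer level are unitary [We2], we obtain the following.

**Corollary 1.1.** *Every category in Theorem 2 has a spherical structure, and has a ribbon structure after a twist. At integer level it has a unitary Galois conjugate.*

The first step is a recognition theorem, which we state precisely as Theorem 3.1.

**Theorem 3.** *Suppose that the second and third tensor powers of a self-dual simple object $V$ in a fusion category decompose like those of a vector representation, and that each nontrivial summand of $V\otimes V$ occurs once in the square of the other. Then, up to a sign which can be removed by twisting, $V$ has a crossing satisfying the Kauffman skein relations.*

The closest earlier result is that of Tuba and Wenzl [TW], who classified *braided* categories with symplectic or full orthogonal fusion rules. Copeland [Co] treated ribbon categories of type $SO(N)$. Neither includes spinors. Martirosyan and Wenzl [MW] treated ribbon categories of type $G_2$, and Copeland and Edie-Michell [CE] treated pivotal categories of type $SO(4)$. For recent uses of Theorem 1 in conformal field theory see [CGY, LW].

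For unitary categories, a crossing as in Theorem 3 can also be extracted from Liu's classification of Yang–Baxter relation planar algebras [Liu], which continues work of Bisch, Jones and Liu [BJL]. Finding parameters by evaluating small closed diagrams is their method, and Lemma 3.2 adapts Bisch's theory of biprojections [Bi]. Our calculations with paths are in the style of [We1, TW].

We do not treat the exceptional Lie algebras. Nor do we decide whether Theorem 2 holds for $\mathfrak{so}_N$ at level $2$, where the hypotheses of Theorem 3 fail.

Section 2 gives background. In Section 3 we construct the crossing, and in Section 4 we determine its parameters. Section 5 identifies the category generated by $V$, which finishes the symplectic case. Section 6 adds the spinors.

### Authorial and AI statement

This paper was written by an AI model. The calculations were not checked by computer algebra.

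## 2. Background

### 2.1. Fusion categories

We work over $\mathbb C$ and follow [EGNO]. We write $N_{XY}^Z$ for fusion multiplicities and $d(X)$ for Frobenius–Perron dimension. If $\mathcal C$ is graded by a group $\Gamma$, its twist $\mathcal C^\omega$ is the diagonal subcategory of $\mathcal C\boxtimes\mathrm{Vec}_\Gamma^\omega$. We often use the following consequence of semisimplicity.

$(*)$ If a simple object $X$ occurs exactly once in $Y$, then any composite $X\to Y\to X$ of nonzero maps is nonzero.

### 2.2. Quantum group categories

Let $\mathcal Q=\mathcal Q(\mathfrak g,v)$, with short roots normalized to have square length $2$. Put $q=v^2$ for $\mathfrak{so}_{2n+1}$, and $q=v$ otherwise. Let $m$ be the order of $v^2$ and $\ell$ the order of $q^2$. Write $[j]=q^{j-1}+q^{j-3}+\dots+q^{1-j}$.

The simple objects of $\mathcal Q$ are labelled by the dominant weights $(\lambda_1,\dots,\lambda_n)$ in the following alcoves [AP, Sa]. The last column defines $k$.

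| $\mathfrak g$ | $m$ | alcove | $\ell$ |
|---|---|---|---|
| $\mathfrak{sp}_{2n}$ | even | $\lambda_1\le k$ | $2n+2k+2$ |
| $\mathfrak{sp}_{2n}$ | odd | $\lambda_1+\lambda_2\le k$ | $2n+k$ |
| $\mathfrak{so}_N$, $N=2n+1$ | even | $\lambda_1+\lambda_2\le k$ | $N+k-2$ |
| $\mathfrak{so}_N$, $N=2n+1$ | odd | $\lambda_1\le k+\frac12$ | $N+2k$ |
| $\mathfrak{so}_N$, $N=2n$ | any | $\lambda_1+\lambda_2\le k$ | $N+k-2$ |

The first, third and fifth lines are the categories of integer level $k$. We say that the alcove has a *one-row wall* or a *two-row wall*, according to the form of the inequality. Define $a$, $\varepsilon$ and $b$ as follows.

- In the orthogonal case $a=N$ and $\varepsilon=1$. In the symplectic case $a=2n+2$ and $\varepsilon=-1$.
- For a two-row wall $b=k$. For a one-row wall $b=2k+2$.

In every case
$$\ell=a+b-2.\tag{2.1}$$

**Until the final proof we assume that $k\ge2$ for a one-row wall and $k\ge3$ for a two-row wall.**

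Fusion multiplicities are at most the classical ones. They are obtained from the classical ones by the quantum Racah formula, which reflects weights into the alcove with signs [AP, Sa]. Let $V$ be the vector representation. If $\lambda$ has integer coordinates, then $\lambda\otimes V$ is the classical product with the weights outside the alcove deleted.

In the orthogonal case $\mathcal Q=\mathcal Q_0\oplus\mathcal Q_1$, where $\mathcal Q_0$ is generated by $V$ and $\mathcal Q_1$ consists of the spinorial objects. Let $\mathcal O$ be the corresponding fusion category for the full orthogonal group. It is generated by $V$ and contains an invertible object $\det$. The braiding makes $\mathbf1\oplus\det$ a commutative algebra, and $\mathcal Q_0$ is its category of modules. For odd $N$ we have $\mathcal O\simeq\mathcal Q_0\boxtimes\mathrm{Vec}_{\mathbb Z/2}$. In the symplectic case we put $\mathcal O=\mathcal Q$.

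Let $S$ be the spin representation, which is $S^+\oplus S^-$ for even $N$. The square $S\otimes S$ decomposes as it does classically. Thus the sum of the exterior powers of $V$ is one copy of $S\otimes S^*$ for even $N$, and two copies for odd $N$. In the weight basis of $S$, quantum Clifford multiplication $V\otimes S\to S$ makes the vectors of weight $\pm\epsilon_i$ act by the usual creation and annihilation operators, times invertible diagonal matrices [Ha, DF].

### 2.3. The Kauffman skein theory

Let $\cup$ and $\cap$ denote cup and cap, and put $E=\cup\circ\cap$. Let $\mathcal K(q,r,\delta)$ be the additive and idempotent completion of the category of linear combinations of unoriented framed tangles, modulo the following relations on the crossing $g$:
$$g-g^{-1}=(q-q^{-1})(1-E),\qquad gE=r^{-1}E,\qquad \cap\circ\cup=\delta .$$
Its Hom spaces are finite dimensional.

**Theorem 2.1** ([We1]; see also [BB, TW, Ro]). *The category $\mathcal O$ is the quotient of $\mathcal K(q,\varepsilon q^{a-1},1+\varepsilon[a-1])$ by its negligible morphisms. The strand goes to $V$, and $g$ acts by $q$ on the summand $(2)$ and by $-q^{-1}$ on the summand $(1,1)$.*

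## 3. Recognizing the Kauffman skein theory

Let $\mathcal D$ be a fusion category with commutative fusion rules. Let $V$ be a self-dual simple object with the following properties.

1. $V\otimes V\cong\mathbf1\oplus A\oplus B$, where the summands are distinct self-dual simple objects.
2. $A\otimes V\cong V\oplus H\oplus A'$ and $B\otimes V\cong V\oplus H\oplus B'$. Here $H$ is simple, $A'$ and $B'$ may be zero, and no two of $V,H,A',B'$ have a common summand.
3. $N_{AA}^B=N_{BB}^A=1$.

Choose a cup and cap on $V$ satisfying both zigzag identities. The circle value $\delta$ is nonzero by $(*)$. Let $e$ and $f$ be the projections of $V\otimes V$ onto $A$ and $B$, so that $1=E/\delta+e+f$. Define the rotation of $y\in\operatorname{End}(V\otimes V)$ by
$$\mathsf Ry=(\cap\otimes1\otimes1)(1\otimes y\otimes1)(1\otimes1\otimes\cup).$$
Then $\mathsf R^2y$ is the dual of $y$. Since $A$ and $B$ are self-dual, $\mathsf R^2=1$. Also, any diagram with two ends is a multiple of a strand. So closed diagrams built from $e$ and $f$ are invariant under isotopy of the sphere, even though $\mathcal D$ is not assumed to be pivotal. We write $\operatorname{tr}$ for the closure of a diagram.

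The rotation exchanges $1$ and $E$, and acts by a sign on the one-dimensional quotient by their span. Call this the *rotation sign*. If $\mathcal D$ is $\mathbb Z/2$-graded with $V$ odd, then twisting by the nontrivial cocycle reverses the sign. Indeed, the generator of the twisted $\mathrm{Vec}_{\mathbb Z/2}$ has circle value $-1$, so its rotation operator is $-1$.

Suppose that the rotation sign is $+1$. Then $\mathsf Re-e$ is a combination of $1$ and $E$ which is negated by $\mathsf R$. Hence for some scalar $x$,
$$\mathsf Re=e+x(1-E),\qquad \mathsf Rf=f+x'(1-E),\qquad x'=-1-x-\delta^{-1}.\tag{3.1}$$
The partial trace of $e$ is the eigenvalue of $\mathsf Re$ on the cup, namely $t=x(1-\delta)$. It is nonzero by $(*)$, applied to $V\subset A\otimes V$. The same holds for $f$. Therefore
$$x\ne0,\qquad x'\ne0,\qquad\delta\ne0,1.$$

On $V^{\otimes3}$ write $e_1=e\otimes1$ and $e_2=1\otimes e$, and similarly for other maps. On the two-dimensional space $\operatorname{Hom}(H,V^{\otimes3})$, both $e_1$ and $e_2$ have rank one. Let $\zeta$ be the ordinary trace of $e_1e_2$ on this space. It is also the trace of $f_1f_2$.

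**Theorem 3.1.** *Assume (1)–(3) and that the rotation sign is $+1$. Then $\delta\ne2$, $\zeta\ne0$, and*
$$\zeta(2-\delta)=(1+x)(1+\delta x).\tag{3.2}$$
*For any $q$ with $[2]^2=\zeta^{-1}$, put*
$$g=q-[2]e+(q^{-1}+[2]x)E,\qquad r^{-1}=q+(q^{-1}+[2]x)\delta .$$
*Then $g$ defines a tensor functor $\mathcal K(q,r,\delta)\to\mathcal D$ sending the strand to $V$.*

We first exclude a degenerate case.

**Lemma 3.2.** $(1+x)(1+\delta x)\ne0$.

*Proof.* Since $1+\delta x'=-\delta(1+x)$, the symmetry between $A$ and $B$ lets us suppose that $1+\delta x=0$. Then the projection $p=e+E/\delta$ onto $M=\mathbf1\oplus A$ satisfies $\mathsf Rp=p$.

The object $V\otimes V$ is a Frobenius algebra with product $\mu=1\otimes\cap\otimes1$ and coproduct $\nu=1\otimes\cup\otimes1$. We have
$$\mu(p\otimes p)\nu=\mathsf R(\mathsf Rp\cdot\mathsf Rp)=p.$$
So the composite of $(p\otimes p)\nu f$ and $f\mu(p\otimes p)$ is zero. By (3), $B$ occurs once in $M\otimes M$, so one of these maps vanishes. They are dual to each other, so both vanish. Thus $M$ is a subalgebra.

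The Frobenius form is nondegenerate on $M$. Its Casimir element is $p$, viewed as a map $\mathbf1\to V^{\otimes4}$. The product of this element is the partial trace of $p$, which is $1$. So $M$ is a connected separable algebra. It acts on $V$ from both sides, and $V\otimes_MV$ is the image of the Casimir element acting on $V\otimes V$. That idempotent is $\mathsf Rp=p$. Hence $V\otimes_MV\cong M$.

On right $M$-modules, the function $X\mapsto d(X\otimes_MV)$ is a positive eigenvector for the action of $\mathcal D$. The module category is indecomposable, so this function is proportional to $d(X)$. Taking $X=M$ and $X=V$ gives $d(V\otimes_MV)=d(V)^2/d(M)$. So $d(V)=d(M)=1+d(A)$, and
$$d(B)=d(V)^2-1-d(A)=d(A)^2+d(A).$$
This is impossible, because $B$ is a summand of $A\otimes A$. $\square$

*Proof of Theorem 3.1.* We first evaluate the closure of $e_1e_2e_1e_2$. On the sphere, the two copies of $e_1$ bound a bigon, and so do the two copies of $e_2$. Each pair combines into the box
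$$y=(\mathsf Re)^2=x^2+(1+2x)e+x^2(\delta-2)E,$$
and the closed diagram becomes $\operatorname{tr}(y\,\mathsf Ry)$. Expanding with (3.1) gives
$$\operatorname{tr}(e_1e_2e_1e_2)=\delta t\big(x^2t+(1+x)(1+4x+2\delta x^2)\big).$$
We also have $\operatorname{tr}(e_1)=\delta^2t$ and $\operatorname{tr}(e_1e_2)=\delta t^2$.

Next we decompose $V^{\otimes3}$. On $A'$ we have $e_1=e_2=1$, and on $B'$ we have $e_1=e_2=0$. On the $H$-isotypic part, $e_1e_2e_1=\zeta e_1$. Let $h$ be the contribution of this part to $\operatorname{tr}(e_1)$.

For the $V$-isotypic part, put $\cup_1=\cup\otimes1$ and $\cup_2=1\otimes\cup$. The map $z\mapsto z_1\cup_2$ identifies $\operatorname{End}(V\otimes V)$ with $\operatorname{Hom}(V,V^{\otimes3})$. Here $e_1$ acts by $z\mapsto ez$, and $e_2$ acts by $z\mapsto\mathsf R(e\,\mathsf Rz)$. So $e_1e_2e_1=(1+x)^2e_1$ on this part. The restriction of $e_1$ to it is $t^{-1}e_1E_2e_1$, whose closure is $\delta$.

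Now take the closures of $e_1-e_1e_2e_1$ and of $e_1e_2e_1-(e_1e_2e_1)^2$. We get
$$h(1-\zeta)=\delta^2t-\delta t^2-\delta\big(1-(1+x)^2\big)=-\delta^2xx'(2-\delta),$$
$$\begin{aligned}h\zeta(1-\zeta)&=\delta t^2-\operatorname{tr}(e_1e_2e_1e_2)-\delta(1+x)^2\big(1-(1+x)^2\big)\\&=-\delta^2xx'(1+x)(1+\delta x).\end{aligned}$$
The second expression is nonzero by Lemma 3.2. So $\zeta\ne0$ and $\delta\ne2$, and dividing gives (3.2).

It remains to check the relations. By (3.1),
$$\mathsf Rg=q^{-1}-[2]e+(q+[2]x)E,$$
so $g-\mathsf Rg=(q-q^{-1})(1-E)$. The equation $g\,\mathsf Rg=1$ is clear on $A$ and $B$. On $\mathbf1$ it reduces to $[2]^2(1+x)(1+\delta x)=2-\delta$, which is (3.2). This gives the second Reidemeister move, and $gE=r^{-1}E$ holds by definition.

The braid relation is trivial on $A'$ and $B'$. On the $H$-isotypic part it follows from $e_1e_2e_1=[2]^{-2}e_1$ and $e_2e_1e_2=[2]^{-2}e_2$.

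Finally, $\operatorname{Hom}(V,V^{\otimes3})$ has basis $\cup_1$, $\cup_2$ and $\xi=g_1\cup_2$. Put $\xi'=g_2\cup_1$. The second Reidemeister move gives $g_2\xi=\cup_1$ and $g_1\xi'=\cup_2$, and hence $\xi-\xi'=(q-q^{-1})(\cup_2-\cup_1)$. Both $g_1g_2g_1$ and $g_2g_1g_2$ send $\cup_1$ to $r^{-1}\cup_2$ and $\cup_2$ to $r^{-1}\cup_1$. The first sends $\xi'$ to $r^{-1}\xi$, and therefore sends $\xi$ to $r^{-1}\xi'$. So does the second. $\square$

## 4. Determining the parameters

Let $\mathcal C$ have the fusion rules of $\mathcal Q(\mathfrak g,v)$. In the orthogonal case write $\mathcal C=\mathcal C_0\oplus\mathcal C_1$ as for $\mathcal Q$. We define a $\mathbb Z/2$-graded category $\mathcal D$, generated by $V$, with rotation sign $+1$.

- For $\mathfrak{sp}_{2n}$ take $\mathcal D=\mathcal C$, after twisting $\mathcal C$ if necessary.
- For $\mathfrak{so}_{2n}$ take $\mathcal D=\mathcal C_0$, again after twisting $\mathcal C$ if necessary. This is possible because the nontrivial class in $H^3$ of a subgroup of order $2$ extends to $\mathbb Z/4$ and to $(\mathbb Z/2)^2$.
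- For $\mathfrak{so}_{2n+1}$ take $\mathcal D=\mathcal C_0\boxtimes\mathrm{Vec}^{\omega}_{\mathbb Z/2}$. Replace $V$ by its product with the nontrivial invertible object, and choose $\omega$ to make the sign $+1$. We label simple objects by Young diagrams for $O(N)$.

Conditions (1)–(3) hold with $A=(1,1)$, $B=(2)$ and $H=(2,1)$. Here $A'=(1,1,1)$ and $B'=(3)$ when these objects exist. For (3), our assumption on $k$ ensures that no weight occurring in $A\otimes A$ reflects to $B$, and none occurring in $B\otimes B$ reflects to $A$.

In this section $q$ and $r$ denote the parameters from Theorem 3.1. The integers $a,b,\ell,m$ are those of the given fusion rules.

**Theorem 4.1.** *After possibly changing the sign of $q$, we have $\delta=1+\varepsilon[a-1]$ and $r=\varepsilon q^{a-1}$. The order of $q^2$ is $\ell$. For $\mathfrak{so}_{2n+1}$, the order of $q$ is $m$.*

### 4.1. Paths

For each simple $X$, the product $X\otimes V$ is multiplicity free. Call its summands the *neighbors* of $X$. Choosing an inclusion of each neighbor gives a basis of $\operatorname{Hom}(Z,X\otimes V^{\otimes j})$ indexed by paths of length $j$ from $X$ to $Z$.

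For a path $(Y,X,Y')$ with $Y\ne Y'$, let $c(Y,X,Y')$ be the corresponding diagonal entry of $e$. The diagonal entry of $f$ is then $1-c(Y,X,Y')$.

Let $X_1,X_2,\dots$ be the neighbors of $X$. Let $w_i$ be the diagonal entry of $E$ at the path $(X,X_i,X)$, and put $s_{ij}=c(X_i,X,X_j)+x$ for $i\ne j$.

**Lemma 4.2.** *We have $w_i\ne0$, $\sum_i w_i=\delta$ and $s_{ij}=s_{ji}$. Moreover:*

*(a) If $X$ has two neighbors, then $\delta s_{12}=-N_{XA}^X$.*

*(b) If $X$ has three neighbors and $N_{XA}^X=1$, then*
$$w_1s_{12}s_{13}+w_2s_{12}s_{23}+w_3s_{13}s_{23}=0.$$

*(c) Let $X,Y,Z,Y'$ be a square of distinct objects. If both entries of $e$ between $(X,Y,Z)$ and $(X,Y',Z)$ are nonzero, then so are both entries between $(Y,X,Y')$ and $(Y,Z,Y')$.*

*Proof.* Let $\alpha(X,Y)$ be the coefficient of $(X,Y,X)$ in the cup, and $\beta(X,Y)$ the value of the cap on that path. The zigzag identity says that $\alpha(Y,X)\beta(X,Y)=1$. So every entry of $E$ on paths from $X$ to itself is nonzero, and $\sum_i w_i=\delta$.

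By the definition of $\mathsf R$, the entry of $\mathsf Re$ from $(X,Y,Z)$ to $(X,Y',Z)$ is $\alpha(Z,Y')\beta(X,Y)$ times the entry of $e$ from $(Y,Z,Y')$ to $(Y,X,Y')$. Rotating in the other direction, it is also $\alpha(X,Y')\beta(Z,Y)$ times the entry of $e$ from $(Y',X,Y)$ to $(Y',Z,Y)$. When $X\ne Z$, the off-diagonal entries of $\mathsf Re$ and $e$ agree, by (3.1). This gives (c).

Taking $Z=X$ shows that $s_{ij}=s_{ji}$, and that $e_{ij}=s_{ij}E_{ij}$ for $i\ne j$ on paths from $X$ to itself. Since $e$ kills the cup,
$$e_{ii}=-\sum_{j\ne i}s_{ij}w_j .$$
This matrix is an idempotent of rank $N_{XA}^X$. Its trace gives (a). In (b) it has rank one, and the required equation is $e_{12}e_{23}=e_{13}e_{22}$. $\square$

Put $\psi=1-c(A,V,B)$. We apply (b) to $X=V$, whose neighbors are $\mathbf1,A,B$. The $w_i$ are the partial traces $\delta^{-1}$, $x(1-\delta)$ and $x'(1-\delta)$. Also $s_{12}=1+x$ and $s_{13}=x$. We obtain $s_{23}=(1+x)/(1-\delta)$, and so
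$$\psi=\frac{\delta(1+x)}{\delta-1},\qquad 1-\psi=\frac{\delta(1+x')}{\delta-1}.\tag{4.1}$$
Both numbers are nonzero by Lemma 3.2. Combining (4.1) with Theorem 3.1 gives
$$\zeta-\psi(1-\psi)=\frac{\zeta}{(\delta-1)^2},\qquad r^{-1}=(\delta-1)([2]\psi-q).\tag{4.2}$$
We will compute $\psi$ twice, once along columns and once along rows.

### 4.2. Columns

Let $Z_j=(1^j)$ and $H_j=(2,1^{j-1})$, so that $Z_2=A$ and $H_1=B$. These objects form a ladder in the fusion graph:
$$\begin{array}{ccccccccc}&&H_1&-&H_2&-&H_3&-&\cdots\\&&|&&|&&|&&\\Z_0&-&Z_1&-&Z_2&-&Z_3&-&\cdots\end{array}$$
The ladder stops at an object $Z_p$ in one of three ways.

- **(i)** For $\mathfrak{sp}_{2n}$, $p=n$. The neighbors of $Z_p$ are $Z_{p-1}$ and $H_p$, and $N_{Z_pA}^{Z_p}=0$. Here $a=2p+2$.
- **(ii)** For $\mathfrak{so}_{2n}$, $p=n$. The neighbors of $Z_p$ are $Z_{p-1}$ and $H_p$, and $N_{Z_pA}^{Z_p}=1$. Here $a=2p$.
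- **(iii)** For $\mathfrak{so}_{2n+1}$, $p=N$ and there is no object $H_p$. Here $a=p$.

By the classical Pieri rule, tensoring with a one-row diagram changes the length of the first column by at most one. Together with the rule for tensoring with $V$, this gives the following facts.

- **(L1)** $f$ vanishes on the path of length two between $Z_{j-1}$ and $Z_{j+1}$, and on the one between $H_{j-1}$ and $H_{j+1}$.
- **(L2)** $f$ has rank one on the paths of length two from $Z_j$ to $H_{j\pm1}$.
- **(L3)** All paths of length three from $Z_j$ to $H_{j\pm2}$ stay in the ladder, and $H_{j\pm2}$ occurs in neither $Z_j\otimes V$ nor $Z_j\otimes B'$.

Let $\phi_j$ and $\psi_j$ be the diagonal entries of $f$ at $(Z_{j-1},Z_j,H_j)$ and $(Z_{j+1},Z_j,H_j)$ respectively. Then $\phi_1=1$ and $\psi_1=\psi$.

**Lemma 4.3.** *Whenever the terms are defined, $\phi_j(1-\phi_{j+1})=\zeta$ and $\psi_j(1-\psi_{j-1})=\zeta$.*

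*Proof.* Consider the paths of length three from $Z_{j-1}$ to $H_{j+1}$. Their intermediate vertices are $(Z_j,Z_{j+1})$, $(Z_j,H_j)$ and, if it exists, $(H_{j-1},H_j)$.

By (L1) and (L2), $f_1$ has rank one and is supported on the last two paths, while $f_2$ has rank one and is supported on the first two. So the trace of $f_1f_2$ is the product of their diagonal entries at the middle path, which is $\phi_j(1-\phi_{j+1})$.

By (L3), only the summands $H$ and $A'$ of $V^{\otimes3}$ contribute to this space. On both of them $f_1f_2f_1=\zeta f_1$. So the trace is also $\zeta$. The second identity follows in the same way from the paths from $Z_{j+1}$ to $H_{j-1}$. $\square$

For $[j]\ne0$ put $u_j=[j+1]/([2][j])$. Then
$$1-u_j=\frac{[j-1]}{[2][j]},\qquad u_j(1-u_{j+1})=\zeta,\qquad \zeta-u_j(1-u_j)=\frac{\zeta}{[j]^2}.\tag{4.3}$$
Since $\zeta\ne0$, every factor in Lemma 4.3 is nonzero. Induction therefore gives $[j]\ne0$ and $\phi_j=u_j$ whenever $H_j$ exists.

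**Lemma 4.4.** *We have $[j]\ne0$ for $0<j<a$, and $\psi=u_{a-1}$. In case (i), $\delta=1-[a-1]$. In case (ii), $\delta=1+[a-1]$.*

*Proof.* In case (iii) there is only one path of length two from $Z_p$ to $H_{p-1}$, so $\psi_{p-1}=1$. The same induction, run backwards, gives $[j]\ne0$ and $\psi_{p-j}=u_j$ for $0<j<p$.

In the other cases, apply Lemma 4.2(a) to $Z_p$. It gives $x=u_p-1$ in case (i), and $x=u_p-1-\delta^{-1}$ in case (ii). Equation (3.2) becomes linear in $\delta$:
$$\frac{\zeta\delta}{[p]^2}=2\zeta-u_p\quad\text{in (i)},\qquad \frac{\zeta\delta}{[p]^2}=2\zeta-1+u_p\quad\text{in (ii)}.$$
The solutions are $\delta=1-[2p+1]$ and $\delta=1+[2p-1]$. In particular $[a-1]\ne0$, and (4.1) gives $\psi=u_{a-1}$.

Starting from $\psi_1$, Lemma 4.3 now gives $[a-j]\ne0$ and $\psi_j=u_{a-j}$ for $1\le j\le p-1$. We already know that $[j]\ne0$ for $j\le p$. This finishes case (ii).

In case (i) the numbers $[p+1]$ and $[p+2]$ remain. Since $\psi\ne0$, we have $[2p+2]\ne0$, and hence $[p+1]\ne0$. So $\phi_p(1-\phi_p)\ne0$. In a $2\times2$ matrix of rank one, the product of the diagonal entries equals the product of the off-diagonal entries. Lemma 4.2(c), applied to the last square of the ladder, therefore gives $\psi_{p-1}(1-\psi_{p-1})\ne0$. As $\psi_{p-1}=u_{p+3}$, we get $[p+2]\ne0$. $\square$

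### 4.3. Rows

The objects $Y_j=(j)$ and $G_j=(j,1)$ form a second ladder, which stops at $Y_k$. We apply the same argument to it, exchanging
$$(A,A',e,x,\psi)\longleftrightarrow(B,B',f,x',1-\psi).$$
Equations (3.2) and (4.1) are invariant under this exchange. The analogues of (L1) and (L3) hold because all coordinates of the weights of $A$ and $A'$ lie in $\{0,\pm1\}$. The analogue of (L2) is clear at $Y_0$. It also holds whenever there are two paths, since $A$ and $B$ each contribute at most once.

It remains to examine the far end of the ladder.

- For a one-row wall, $Y_k$ has the two neighbors $Y_{k-1}$ and $G_k$. In the quantum Racah formula for $Y_k\otimes B$, the weight $(k+2)$ cancels $Y_k$. So $N_{Y_kB}^{Y_k}=0$, and we are in case (i) with $p=k$.
- For a two-row wall, $G_k$ does not exist. In $Y_k\otimes B$, the weight $(k,2)$ cancels $G_{k-1}$. So $e=1$ on the unique path of length two from $Y_k$ to $G_{k-1}$, and we are in case (iii) with $p=k$.

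The proof of Lemma 4.4 now gives the following.

**Lemma 4.5.** *We have $[j]\ne0$ for $0<j<b$, and $1-\psi=u_{b-1}$. For a one-row wall, $\delta=1-[b-1]$.*

*Proof of Theorem 4.1.* Lemmas 4.4 and 4.5 give $u_{a-1}+u_{b-1}=1$. Clearing denominators,
$$0=[a][b-1]-[a-1][b-2]=[a+b-2]=[\ell].$$
On the other hand, $[j]\ne0$ for $0<j\le\max(a,b)-1$, and $\max(a,b)-1\ge\ell/2$. So $q^2$ has order $\ell$.

By (4.2) and (4.3), $\delta-1=\pm[a-1]$. In cases (i) and (ii) we know the sign is $\varepsilon$. In case (iii), $a-1$ is even, and we choose the sign of $q$ to make it $+1$. Then (4.2) gives
$$r^{-1}=\varepsilon([a]-q[a-1])=\varepsilon q^{1-a}.$$

Finally, let $\mathfrak g=\mathfrak{so}_{2n+1}$. We must show that $q^\ell=1$ for a one-row wall and $q^\ell=-1$ for a two-row wall. By (2.1),
$$\delta=1-q^\ell[b-1].$$
The one-row case now follows from Lemma 4.5.

In the two-row case, suppose that $q^\ell=1$. Then $\ell$ is odd, so $k=2j+2$ for some $j\ge1$. We have $\delta=1-[2j+1]$ and $1-\psi=u_{2j+1}$, so (4.1) gives $1+x'=u_j$.

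Apply Lemma 4.2(b), with $f$ and $x'$ in place of $e$ and $x$, to $Y_j$ and its neighbors $Y_{j-1},Y_{j+1},G_j$. The two recursions on the row ladder give
$$c(Y_{j-1},Y_j,G_j)=u_j,\qquad c(Y_{j+1},Y_j,G_j)=u_{k-j}=u_{j+2}.$$
Hence
$$s_{13}=0,\qquad s_{12}=u_j\ne0,\qquad s_{23}=u_j-u_{j+2}=\frac1{[j][j+2]}\ne0.$$
The lemma forces $w_2=0$, a contradiction. $\square$

For $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$, either sign of $q$ is allowed, and we put $v'=q$. For $\mathfrak{so}_{2n+1}$ we let $v'$ be either square root of $q$. In each case $v'^2$ has order $m$, and we can choose the sign so that $v'$ has the same order as $v$. From now on $\mathcal Q$ and $\mathcal O$ denote the categories at $v'$.

## 5. The category generated by the vector representation

We now have a functor $F\colon\mathcal K\to\mathcal D$, where $\mathcal K$ is the skein category of Theorem 2.1.

**Lemma 5.1.** *The functor $F$ factors through $\mathcal O$.*

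*Proof.* Let $X_i$ be the indecomposable objects of $\mathcal K$ which lift the simple objects of $\mathcal O$. Write
$$X_i\otimes V\cong\bigoplus_jX_j^{\oplus n_{ij}}\oplus X_i',$$
with $X_i'$ negligible. The vector with entries $d(FX_i)$ satisfies
$$d(V)\,d(FX_i)=\sum_jn_{ij}\,d(FX_j)+d(FX_i').$$
The object $V$ has the same Frobenius–Perron dimension in $\mathcal O$ and in $\mathcal D$, so $d(V)$ is the Perron eigenvalue of the symmetric matrix $(n_{ij})$. Pairing with its positive eigenvector shows that every $FX_i'$ is zero. Thus, modulo objects killed by $F$, every object of $\mathcal K$ is a sum of copies of the $X_i$.

The negligible endomorphisms of $\bigoplus_iX_i$ lie in the radical of a finite dimensional algebra. So there is an $s$ such that $F$ kills every composite of $s$ negligible morphisms. If $y\colon\mathbf1\to X$ is negligible, then $y^{\otimes s}$ is such a composite. Hence $F(y)^{\otimes s}=0$, and so $F(y)=0$. By duality, $F$ kills every negligible morphism. $\square$

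The resulting functor $F\colon\mathcal O\to\mathcal D$ is dominant, because $V$ generates $\mathcal D$. To keep track of objects we use the exterior algebra $\Lambda=T(V)/(\mathbf1\oplus B)$, where the relations lie in degree two.

**Lemma 5.2.** *In the orthogonal category $\mathcal O$, the summand $Z_j$ of $V^{\otimes j}$ maps isomorphically onto $\Lambda^j$ for $j\le N$, and $\Lambda^j=0$ for $j>N$. The same holds in $\mathcal D$ for odd $N$.*

*Proof.* In both cases the columns form a ladder of type (iii) with $p=N$. Since $N<\ell$, we have $\phi_j=u_j\ne0$ for $j<N$.

By induction, $\Lambda^{j+1}$ is the quotient of $Z_j\otimes V=Z_{j-1}\oplus Z_{j+1}\oplus H_j$ by the image of $Z_{j-1}\otimes(\mathbf1\oplus B)$. The cup kills $Z_{j-1}$. The summand $B$ kills $H_j$, because $\phi_j\ne0$. By (L1), $Z_{j+1}$ survives. For $j=N$, only $Z_{j-1}$ is present. $\square$

**Theorem 5.3.** *After the twist made in Section 4, we have $\mathcal C\simeq\mathcal Q$ in the symplectic case and $\mathcal C_0\simeq\mathcal Q_0$ in the orthogonal case. The equivalence matches $V$, $A$ and $B$.*

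*Proof.* For $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n+1}$, the categories $\mathcal O$ and $\mathcal D$ have the same Frobenius–Perron dimension. So the dominant functor $F$ is an equivalence [EGNO, §6.3]. In the orthogonal case we restrict it to the even parts, which are $\mathcal Q_0$ and $\mathcal C_0$. The vector representation in the even part is $Z_{N-1}$, and this is preserved by Lemma 5.2.

Now let $N=2n$. We use the following result of Bruguières and Natale [BN, §6]. For a dominant functor $F\colon\mathcal O\to\mathcal D$ of fusion categories, the right adjoint sends $\mathbf1$ to a commutative algebra $R$ in the center of $\mathcal O$, and $F$ is equivalent to the free module functor for $R$. Moreover $d(R)$ is the ratio of the Frobenius–Perron dimensions of the two categories [EGNO, §6.2]. Here that ratio is $2$, so $R=\mathbf1\oplus L$ with $L$ invertible.

Put $Z_n^\pm=(1,\dots,1,\pm1)$ in $\mathcal D$. These objects occur in $V^{\otimes n}$ but not in $V^{\otimes(n-2)}\otimes(\mathbf1\oplus B)$. So they occur in $\Lambda^n=F(Z_n)$. Comparing dimensions gives $F(Z_n)=Z_n^+\oplus Z_n^-$.

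By adjunction, $L\otimes Z_n\cong Z_n$, so $L$ is a summand of $Z_n\otimes Z_n$. Its restriction to $\mathcal Q_0$ is therefore an invertible object $\lambda$ with $\lambda_1\le2$. It is fixed by the diagram automorphism, so $\lambda_n=0$. If $\lambda\ne0$, we can both remove a box and add a box in the first empty row without leaving the alcove. But an invertible object has only one neighbor. So $\lambda=0$ and $L=\det$.

It remains to identify the half-braiding on $L$. It differs from the braiding of $\mathcal O$ by a monoidal automorphism of the identity functor, which is determined by a sign on $V$. This is the sign acquired when the isomorphism $\iota\colon\mathbf1\to F(\det)$ slides past a strand.

Combining $\iota$ with $\det\otimes Z_n\cong Z_n$ gives a non-scalar endomorphism $\sigma$ of $Z_n^+\oplus Z_n^-$ whose square is a nonzero scalar. So its eigenspaces are $Z_n^\pm$, with opposite eigenvalues. If the sign were $-1$, the crossing with $V$ would anticommute with $\sigma$, giving $Z_n^+\otimes V\cong V\otimes Z_n^-$. This is false, since only the left side contains $(2,1,\dots,1)$.

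Hence $R$ is the standard commutative algebra $\mathbf1\oplus\det$, and $\mathcal D\simeq\mathcal Q_0$. $\square$

*Remark 5.4.* So far we have not used the spinors. Thus we have also classified, without assuming a braiding, the fusion categories with the fusion rules of $\mathcal Q_0$.

## 6. Spinors

Let $\mathfrak g=\mathfrak{so}_N$, and identify $\mathcal C_0$ with $\mathcal Q_0$. We recover $\mathcal C_1$ first as a left module category, then as a bimodule category, and then we recover its multiplication.

Let $\mathrm{Cl}$ be the quotient of $T(V)$ by the relations $B=0$ and $\cup=1$. By Lemma 5.2, $\bigoplus_{j=0}^NZ_j$ maps onto $\mathrm{Cl}$, so $\mathrm{Cl}$ is an algebra in $\mathcal Q_0$.

**Lemma 6.1.** *There is an equivalence of left $\mathcal Q_0$-module categories $\mathcal C_1\simeq\mathcal Q_1$ which matches the objects $S$.*

*Proof.* We first show that $S$ is a $\mathrm{Cl}$-module, in $\mathcal C$ as well as in $\mathcal Q$. Choose $\gamma\colon V\otimes S\to S$ which is nonzero on each simple summand of $S$. It gives an algebra map $T(V)\to S\otimes S^*$. This map kills $B$, because $B$ does not occur in $S\otimes S^*$. By $(*)$, the cup acts by a nonzero scalar on each simple summand of $S$.

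Equation (3.1) gives
$$f_2\cup_1-f_1\cup_2=x'(\cup_2-\cup_1),$$
with $x'\ne0$. So the cup is central modulo the ideal generated by $B$. For even $N$, its scalars on $S^+$ and $S^-$ therefore agree. After rescaling $\gamma$ we obtain an algebra map $\mathrm{Cl}\to S\otimes S^*$.

We next determine $\mathrm{Cl}$ by studying this map for the quantum group. The modules $Z_j\otimes V$, $V\otimes S$ and $S\otimes S^*$ are semisimple with highest weights in the alcove. So Lemma 5.2 and the preceding argument also apply to the actual modules, before semisimplification.

Recall the description of $\gamma$ from Section 2.2. Products of creation and annihilation operators give every diagonal matrix unit in even degree, and then every matrix unit. Hence $\bigoplus_jZ_j\to S\otimes S^*$ is onto. It is a map between semisimple non-negligible modules, so it remains onto in $\mathcal Q_0$. For even $N$, comparing dimensions gives $\mathrm{Cl}\cong S\otimes S^*$.

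For odd $N$, the vector of weight zero acts by a nonzero diagonal matrix, which is also the image of an even element. So the maps defined by $\gamma$ and $-\gamma$ have different kernels. As $S\otimes S^*$ is a simple algebra, they are jointly onto the product of two copies of it. Comparing dimensions shows that $\mathrm{Cl}$ is this product.

Now return to $\mathcal C$. The map $\mathrm{Cl}\to S\otimes S^*$ is injective on some simple factor of $\mathrm{Cl}$, and is an isomorphism on that factor by dimension. So the algebras $S\otimes S^*$ formed in $\mathcal C$ and in $\mathcal Q$ are isomorphic. They are the internal endomorphism algebras of $S$ in the indecomposable module categories $\mathcal C_1$ and $\mathcal Q_1$. Ostrik's theorem [EGNO, Theorem 7.10.1] identifies each of these with the modules over that algebra. $\square$

**Lemma 6.2.** *A tensor autoequivalence $\Phi$ of $\mathcal Q_0$ which fixes the isomorphism class of every simple summand of $S\otimes S^*$ is monoidally isomorphic to the identity.*

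*Proof.* Choose an isomorphism $\theta\colon V\to\Phi(V)$, and rescale it to respect the cup. It then respects the cap. It also respects $e$, because $\Phi$ fixes $A$. By Theorem 2.1, its tensor powers commute with all morphisms coming from $\mathcal O$.

The morphisms of $\mathcal Q_0$ between tensor powers of $V$ are generated by these together with $\iota\colon\mathbf1\to\Lambda^N$. Since $\iota\otimes\iota$ comes from $\mathcal O$, the isomorphism $\theta$ respects $\iota$ up to a sign.

For odd $N$, we can correct the sign by negating $\theta$. For even $N$, the sign $-1$ would negate the endomorphism $\sigma$ from the proof of Theorem 5.3. Then $\Phi$ would exchange $Z_n^+$ and $Z_n^-$, contrary to assumption. So $\theta$ extends to a monoidal natural isomorphism. $\square$

We use three facts about $\mathbb Z/2$-graded extensions $\mathcal C_0\oplus\mathcal C_1$ from Etingof, Nikshych and Ostrik [ENO, Theorems 1.3 and 6.1, §8].

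- The bimodule category $\mathcal C_1$ is invertible. So its left module structure determines it up to twisting the right action by a tensor autoequivalence.
- The product is a bimodule equivalence $\mathcal C_1\boxtimes_{\mathcal C_0}\mathcal C_1\to\mathcal C_0$. Any two such equivalences differ by an invertible object of the center of $\mathcal C_0$.
- Extensions with the same bimodule category and product differ by a twist in $H^3(\mathbb Z/2,\mathbb C^\times)$.

**Theorem 6.3.** *The category $\mathcal C$ is a twist of $\mathcal Q$ by a $3$-cocycle on $P/Q$.*

*Proof.* By Lemma 6.1, the bimodule category $\mathcal C_1$ is $\mathcal Q_1$ with its right action twisted by an autoequivalence $\Phi$. The fusion rules of $\mathcal C$ and $\mathcal Q$ are commutative. So in $\mathcal Q$ we have
$$X\otimes M\cong\Phi(X)\otimes M\qquad(X\in\mathcal Q_0,\ M\in\mathcal Q_1).$$

Let $X$ be a simple summand of $S\otimes S^*$, with highest weight $\lambda$. Taking $M=S$ shows that $\Phi(X)$ is also such a summand. Now take $M$ of highest weight $(\frac12,\dots,\frac12)$. The weight $\lambda+(\frac12,\dots,\frac12)$ lies in the alcove, so it is the highest weight of $X\otimes M$. The same applies to $\Phi(X)$, and hence $\Phi(X)\cong X$. By Lemma 6.2, $\mathcal C_1\simeq\mathcal Q_1$ as bimodule categories.

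The two products on this bimodule category differ by an invertible central object $z$. In both categories $S\otimes S$ contains $\mathbf1$, so the object underlying $z^{-1}$ is a summand of $S\otimes S$ in $\mathcal Q$. Every nontrivial summand has at least two neighbors, and so is not invertible. Thus the underlying object of $z$ is $\mathbf1$, and its half-braiding is a character $\chi$ of the universal grading group of $\mathcal Q_0$.

That group is generated by the class of $V$. It is trivial for odd $N$, because $Z_n$ occurs in $Z_n\otimes V$. For even $N$ it is a subgroup of order $2$ in $P/Q$.

Extend $\chi$ to $P/Q$. Let $\pi(\lambda)\in\{0,1\}$ record whether $\lambda$ is spinorial. Then $\pi(\mu)\pi(\nu)$ is an integer-valued $2$-cocycle, so
$$\omega(\lambda,\mu,\nu)=\chi(\lambda)^{\pi(\mu)\pi(\nu)}$$
is a $3$-cocycle on $P/Q$. Twisting $\mathcal Q$ by $\omega$ leaves $\mathcal Q_0$ and the bimodule category $\mathcal Q_1$ unchanged. It multiplies the left module structure of the product $\mathcal Q_1\boxtimes_{\mathcal Q_0}\mathcal Q_1\to\mathcal Q_0$ by $\chi$.

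So $\mathcal C$ and $\mathcal Q^\omega$ have the same bimodule category and the same product. They differ by a further cocycle pulled back along $P/Q\to\mathbb Z/2$. $\square$

*Proof of Theorem 2.* Under our standing assumption on $k$, the result follows from Theorems 5.3 and 6.3, after undoing the twist made in Section 4. A two-row wall with $k=2$ occurs only for $\mathfrak{so}_N$ at level $2$, which is excluded.

It remains to treat $k\le1$. There are three cases in which the fusion rules are those of $\mathfrak{sl}_2$, all with $k=1$:

- $\mathfrak{sp}_{2n}$ with a one-row wall, which gives level $n$;
- $\mathfrak{so}_{2n+1}$ with a two-row wall, which gives level $2$;
- $\mathfrak{so}_{2n+1}$ with a one-row wall, which gives level $2n+1$.

By [KW], a category with the fusion rules of $\mathfrak{sl}_2$ at level $j$ is determined by its circle value $\pm(\eta+\eta^{-1})$, where $\eta^2$ has order $j+2$. Galois conjugation is transitive on the choices of $\eta^2$, and twisting changes the sign. So any two such categories are related by these operations.

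In all other cases with $k\le1$, the category is trivial or is pointed with group $P/Q$. Any two such categories differ by a twist. $\square$
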